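# An Amplification Approach to Secret Key Generation Against an Almost Noiseless Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract**—Secret-key generation is studied when Alice, Bob and Eve all hold noisy observations of one quantity, such as a slow-fading coefficient or a satellite signal. As Eve's observation becomes accurate, the upper bound $I(X;Y|Z)$ on the key rate vanishes polynomially, whereas the rate of classical advantage distillation vanishes exponentially. It is shown that the secret-key capacity vanishes only polynomially. For every fading distribution of finite power and every eavesdropper channel, the capacity is bounded below by a fixed power of $I(X;Y|Z)$, up to a factor that does not depend on Eve. The scheme alternates products of bits with public parity checks. For Rayleigh fading, the capacity is determined within a constant factor whenever Eve's signal-to-noise ratio (SNR) is at most a fixed multiple of one plus the legitimate SNRs. Its exact leading term is found in a regime where one terminal is weak, and one-way discussion is shown never to be optimal.

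## I. Introduction

Noise can protect a transmission from an eavesdropper. In Wyner's model [1], the protection requires Eve's channel to be worse than Bob's. Fading weakens this requirement, since the legitimate users can exploit the slots that favor them [2]. Tang, Liu, Spasojević and Poor [3] collect a key from those slots with layered coding and little feedback. Slots in which Eve is stronger contribute nothing to their rate. This raises the question of how much key public discussion can extract when Eve is stronger, and in particular when she is much stronger.

Key generation by public discussion was formulated in [4] and [5]. If Alice generates the signal herself and the receiver noises are independent, the capacity is a conditional mutual information [5]. The problem is open once Alice's observation is also noisy. This is Maurer's satellite model, which also describes key generation from a reciprocal fading coefficient. Apart from Markov chains, few sources have a known capacity [6], [7], and wireless studies work with upper and lower bounds [8].

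A positive rate survives in the satellite model however small Eve's noise is [4], [9]. The protocols that prove this use a repetition code, iterated parity checks [10], or soft-decision variants [11]. Much later work asks when the rate is positive [12], [13]. The order of the rate was found in [14] and [15] when the satellite lowers its power so that Eve's SNR stays bounded. That option is unavailable when Eve's accuracy comes from her position, as when she stands next to Bob. To our knowledge, only exponentially small rates were known for fixed legitimate channels and an increasingly accurate Eve.

In this paper, we close this gap up to the value of an exponent. We show that the capacity and $I(X;Y|Z)$ are polynomially related, uniformly over all eavesdropper channels. No such relation holds for general sources, where even sources that require secrecy to create can have zero capacity [16]. For Gaussian observations we obtain sharper bounds, an exact low-SNR capacity, and a strict gain from interaction at all SNRs.

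Several ingredients have earlier origins. The parity step is that of [10]. Gottesman and Lo [17] alternate such steps with modulo-two sums to raise noise thresholds in quantum key distribution. Amplifying a small gap by alternating two compositions goes back to Moore and Shannon [18], and is used for oblivious transfer in [19]. Our contribution is a measure of Eve's ignorance that grows geometrically under the alternation, whatever her channel. The low-SNR scheme combines on-off signaling [20] with deliberately added noise, in the spirit of [21] and [22]. It also uses a public rotation similar to that of [23].

Section II gives the model and Section III the scheme. Section IV states the key rate and compares it with repetition coding. Section V treats Rayleigh fading, and Section VI concludes. Proofs are in the appendices.

## II. System Model

### A. Channel Model

In each time slot an independent copy of a state $S$ is drawn. Alice, Bob and Eve observe $X$, $Y$ and $Z$, respectively, and these are conditionally independent given $S$. Our main example is

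$$X=\sqrt{h_A}\,S+N_A,\qquad Y=\sqrt{h_B}\,S+N_B, \tag{1}$$

where $h_A,h_B>0$, $\mathbb E S^2\le1$, and $N_A,N_B$ are independent standard Gaussian noises. Here $S$ may be a real component of a reciprocal fading coefficient, estimated once per slot from pilots. Unless stated otherwise, the distribution of $S$ and the channel from $S$ to $Z$ are arbitrary.

Logarithms are natural, and $H_2$ is the binary entropy function.

### B. Secret Key Generation Protocol

After $n$ slots, Alice and Bob exchange finitely many messages over an authenticated public channel of unlimited capacity. They may randomize, and the messages may be real-valued. Let $F$ be the transcript. Alice then computes $K$ and Bob computes $\hat K$, both in $\{1,\dots,\lceil e^{nR}\rceil\}$.

**Definition 1.** The rate $R$ is achievable if, for every $\delta>0$ and all large $n$, some protocol satisfies

$$\Pr(K\ne\hat K)\le\delta,\qquad \tfrac1nH(K|Z^n,F)\ge R-\delta .$$

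The secret-key capacity $C$ is the supremum of the achievable rates.

We use two known bounds.

**Lemma 1** ([4]–[6]).

(a) $C\le U:=I(X;Y|Z)$.

(b) Let $T$ be generated from $X$, and let $W$ be generated from $(Y,T)$, both with finitely many values. Then

$$C\ge I(T;Y)-I(T;Z)+I(W;X|T)-I(W;Z|T).$$

Neither bound needs $X,Y,Z$ to be discrete. The proof of (a) uses only the chain rule and Fano's inequality. In (b), the parties exchange Slepian–Wolf bins at rates $H(T|Y)$ and $H(W|X,T)$, and then hash $(T^n,W^n)$.

We will also convert one source into another. Suppose that public discussion turns $n$ samples, with probability tending to one, into $(\nu-o(1))n$ independent samples of a new source. Suppose that Eve's remaining information is independent of these samples. We call $\nu$ the *yield*. The old capacity is then at least $\nu$ times the new one.

## III. An Amplification Approach to Key Generation

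### A. Balanced Bit Sources

The scheme operates on triples $(A,B,V)$, where Alice and Bob hold $A,B\in\{-1,+1\}$ and Eve holds $V$.

**Definition 2.** The triple is *balanced* if, almost surely,

$$\mathbb E[A|V]=\mathbb E[B|V],\qquad \operatorname{Cov}(A,B|V)\ge0 .$$

Its *correlation* $q$, assumed positive, and its *hidden fraction* $\varepsilon$ are

$$q=\mathbb E[AB],\qquad \varepsilon=\frac{\mathbb E\operatorname{Cov}(A,B|V)}{q}.$$

Since $\mathbb E\big[(\mathbb E[A|V])^2\big]=q(1-\varepsilon)$, we have $0\le\varepsilon\le1$. Thus $\varepsilon$ is the share of the legitimate correlation that Eve's observation does not explain.

### B. Three Operations

1. *Product step.* Each party multiplies its bits from six samples. The yield is $1/6$.
2. *Parity step.* For two samples, Alice announces $A_1A_2$ and Bob announces $B_1B_2$. They keep $(A_1,B_1)$ if the announcements agree, and otherwise discard both samples. The yield is $(1+q^2)/4\ge1/4$.
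3. *Noise step.* Each party multiplies its bit by an independent private sign of mean $\lambda\in(0,1]$. The yield is $1$.

In each case, Eve's new variable consists of her old variables and the announcements.

**Lemma 2.** Each operation maps a balanced source to a balanced source. The new parameters $(q',\varepsilon')$ satisfy the following.

(a) For the product step, $q'=q^6$ and $1-\varepsilon'=(1-\varepsilon)^6$.

(b) For the parity step, $q'=2q/(1+q^2)$, and

$$\varepsilon'\ge\frac{(1-q)^2}{1+q}\,\varepsilon,\qquad 1-\varepsilon'\le(1+3q)(1-\varepsilon). \tag{2}$$

(c) For the noise step, $q'=\lambda^2q$ and $\varepsilon'=\varepsilon$.

*Proof:* See Appendix A.

A product step multiplies a small $\varepsilon$ by about six, but makes $q$ small. Parity steps restore $q$ by roughly doubling it, and each loses only a fraction $O(q)$ of $\varepsilon$. These losses form a geometric series, so the round trip can have a net gain.

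### C. Secret-Key Generation Based on Amplification

Fix $q_0=0.252$.

*1) Initialization phase:* The parties form a balanced source from their observations. They apply parity steps until $q\ge q_0$, and then a noise step that makes $q=q_0$.

*2) Amplification phase:* They repeat a cycle of one product step, ten parity steps, and a noise step that returns $q$ to $q_0$. After $O(1+\log(1/\varepsilon))$ cycles, the hidden fraction exceeds $0.91$.

*3) Key-generation phase:* Bob now knows more about Alice's bit than Eve does, and Lemma 1(b) produces the key.

## IV. Secrecy Key Rate

### A. Amplification Based Key Generation

Throughout, $c_1,c_2,c_3$ are positive absolute constants.

**Theorem 1.** Let $X,Y,Z$ be conditionally independent given $S$. Suppose that functions $f,g$ with values in $[-1,1]$ satisfy

$$\mathbb E[f(X)|S]=\mathbb E[g(Y)|S]=:\theta,\qquad q:=\mathbb E\theta^2>0 .$$

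Then

$$C\ \ge\ c_1\,q^2\left(\frac{\mathbb E\operatorname{Var}(\theta|Z)}{q}\right)^{16}. \tag{3}$$

*Proof:* See Appendix B.

Eve enters (3) only through her minimum mean-square error in estimating $\theta$. Suitable choices of $f$ and $g$ relate this error to the upper bound $U$.

**Theorem 2.** In the model (1), let $h=\min\{h_A,h_B\}$. For every distribution of $S$ and every eavesdropper channel,

$$c_2\left(\frac{U}{3+\sqrt h}\right)^{32}\le C\le U .$$

**Corollary 1.** Let $X$ and $Y$ be independent outputs of the same channel with input $S$ and $M$ output letters. For every distribution of $S$ and every eavesdropper channel,

$$c_1(U^2/M)^{16}\le C\le U .$$

*Proof:* Both statements are proved in Appendix C.

### B. Repetition Based Key Generation

For comparison, consider the binary satellite model. Here $S$ is a uniform sign. The signs $X$ and $Y$ are outputs of binary symmetric channels with $\mathbb E[X|S]=\mathbb E[Y|S]=uS$, where $0<u<1$. Eve's binary symmetric channel has crossover probability $\delta$.

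In the repetition protocol of length $k$, Alice announces $X_1X_i$ for $2\le i\le k$. The block is kept if Bob's products agree with hers, and the output is $(A,B)=(X_1,Y_1)$. Applying $j$ parity steps gives the same output distribution with $k=2^j$. Both protocols then extract $H(A|V)-H(A|B)$ nats per output, if this is positive.

**Lemma 3.** There is $c(u)>0$ such that, for all sufficiently small $\delta$ and all $k$,

$$H(A|V)-H(A|B)\le e^{-c(u)/\delta}.$$

*Proof:* See Appendix D.

### C. Comparisons and Discussions

In the binary model, Theorem 1 applies with $\theta=uS$. For binary variables, mutual information is at most the squared correlation coefficient. Hence

$$c_1u^4\big(4\delta(1-\delta)\big)^{16}\le C\le\left(\frac{4\delta u^2}{1-u^2}\right)^2 .$$

For fixed $u$ and $\delta\to0$, the capacity is therefore $\delta^{\Theta(1)}$, while the classical protocols give $e^{-\Omega(1/\delta)}$.

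For fixed $\delta$ and $u\to0$, both bounds have order $u^4$. This recovers the order found in [14] and shows that the factor $q^2$ in (3) is optimal. We do not claim that the exponent $16$ is optimal, and our constants are far too small for practical use.

## V. A Rayleigh Fading Channel

In this section $S$ is standard Gaussian and $Z=\sqrt{h_E}\,S+N_E$, where $h_E>0$ and $N_E$ is standard Gaussian noise. By symmetry we take $h_A\le h_B$. Then

$$U=\frac12\log\left(1+\frac{h_Ah_B}{(1+h_E)(1+h_A+h_B+h_E)}\right). \tag{4}$$

The best rate of one-way discussion is $\max\{L,0\}$ [5], [24], where

$$L=I(X;Y)-I(X;Z)=\frac12\log\left(1+\frac{h_A(h_B-h_E)}{(1+h_E)(1+h_A+h_B)}\right). \tag{5}$$

### A. Bounds at All SNRs

**Theorem 3.** For all $h_A,h_B,h_E>0$,

$$c_3\left(\frac{1+h_A+h_B}{1+h_A+h_B+h_E}\right)^{14}U\ \le\ C\ \le\ U .$$

*Proof:* See Appendix E.

Thus $U$ is the capacity within a constant factor whenever $h_E=O(1+h_A+h_B)$, however small or unequal the legitimate SNRs are.

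As an example, suppose that Eve measures without noise a fading coefficient whose correlation with $S$ is $r$. Then $h_E=r^2/(1-r^2)$. For fixed $h_A,h_B$ and $r\to1$, one-way discussion yields nothing. The capacity lies between constant multiples of $(1-r^2)^{16}$ and $(1-r^2)^2$.

### B. Exact Capacity With a Weak Terminal

A different scheme attains $U$ asymptotically. Alice uses a public rotation to concentrate her samples into rare large pulses. Bob marks the positions where his observation crosses a threshold, and adds false marks at random. The false marks hide the true ones from Eve, and the key is extracted from the sequence of marks.

**Theorem 4.** If $h_B\ge1+h_E$ are fixed and $h_A\to0$, then

$$C=(1+o(1))\,U=(1+o(1))\,\frac{h_Ah_B}{2(1+h_E)(1+h_B+h_E)} .$$

In the same limit, $L/U\to1-h_E(1+h_E)/(h_B(1+h_B))$. At $h_B=1+h_E$, interaction therefore multiplies the key rate by $1+h_E/2$.

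The scheme also gives an exact result when Alice transmits and the receivers have correlated noises.

**Corollary 2.** Let Alice choose the input of the channel

$$Y=\alpha X+N_1,\qquad Z=\beta X+N_2, \tag{6}$$

where $\alpha,\beta>0$ and $N_1,N_2$ are jointly Gaussian with unit variances and correlation $\rho\in(0,1)$. If $\rho<\beta/\alpha\le2\rho/(1+\rho^2)$, then the secret-key capacity per unit energy is

$$\frac{(\alpha-\rho\beta)^2}{2(1-\rho^2)} .$$

Applied to a small fraction of the samples, the scheme improves on one-way discussion even when Eve is very weak.

**Theorem 5.** For all $h_A,h_B,h_E>0$, we have $C>\max\{L,0\}$.

*Proof:* Theorems 4 and 5 and Corollary 2 are proved in Appendix F.

## VI. Conclusions

We have shown that an increasingly accurate eavesdropper reduces the key rate from a commonly observed state only polynomially. The exponential loss of repetition-based distillation is avoided by alternating parity checks with products of bits. For Rayleigh fading, we have found the order of the capacity over a wide range of SNRs and its leading term in a low-SNR regime. The exact capacity at fixed SNRs remains open. So does the true exponent of decay in Eve's noise level, which we have placed between $2$ and $16$ in the binary and Gaussian models.

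## Appendix A: Proof of Lemma 2

Write $m=\mathbb E[A|V]$, $w=\mathbb E[AB|V]$ and $\gamma=w-m^2$. Then $m^2\le w\le1$, $\mathbb Ew=q$ and $\mathbb E\gamma=q\varepsilon$.

The product step replaces $(m,w)$ by $(\prod_i m_i,\prod_i w_i)$. The noise step replaces it by $(\lambda m,\lambda^2w)$. Both preserve balance, and (a) and (c) follow.

For (b), note that given $V$, the pairs $(+,+)$ and $(-,-)$ have probabilities $p_\pm=(1+w\pm2m)/4$. Each unequal pair has probability $d=(1-w)/4$. Hence

$$\gamma=4(p_+p_--d^2). \tag{7}$$

The indicator of acceptance is $(1+A_1B_1A_2B_2)/2$. So the acceptance probability is $p=(1+q^2)/2$, and $pq'=q$.

Condition on $(V_1,V_2)$. The joint probabilities that both parties announce $\sigma$ and that $(A_1,B_1)$ takes its four values are

$$p^{(1)}_+p^{(2)}_\sigma,\qquad p^{(1)}_-p^{(2)}_{-\sigma},\qquad d_1d_2,\qquad d_1d_2 .$$

Call their sum $t_\sigma$, so that $t_++t_-=(1+w_1w_2)/2$. The last two entries agree, so the new conditional means are equal. By (7), the new conditional covariance is

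$$\gamma'_\sigma=\frac{4\big[(d_1^2+\gamma_1/4)(d_2^2+\gamma_2/4)-d_1^2d_2^2\big]}{t_\sigma^2}=\frac{G}{16t_\sigma^2},$$

where

$$G=\gamma_1(1-w_2)^2+\gamma_2(1-w_1)^2+4\gamma_1\gamma_2\ge0 .$$

The new source is thus balanced. If some $t_\sigma$ vanishes, then $G=0$. Otherwise $1/t_++1/t_-\ge4/(t_++t_-)$. Therefore

$$q\varepsilon'=pq'\varepsilon'=\mathbb E\sum_\sigma t_\sigma\gamma'_\sigma\ \ge\ \mathbb E\,\frac{G}{2(1+w_1w_2)} . \tag{8}$$

Drop the last term of $G$, and use symmetry, $w_1\le1$ and independence. Since $(1-w)^2/(1+w)$ is convex,

$$q\varepsilon'\ge\mathbb E\gamma_1\cdot\mathbb E\frac{(1-w_2)^2}{1+w_2}\ge q\varepsilon\,\frac{(1-q)^2}{1+q}.$$

This is the first inequality in (2).

For the second, substituting $\gamma_i=w_i-m_i^2$ gives

$$G=(w_1+w_2)(1+w_1w_2)-m_1^2(1+w_2)^2-m_2^2(1+w_1)^2+4m_1^2m_2^2 .$$

By (8), and because $(1+w)^2\le1+3w$ on $[0,1]$,

$$q(1-\varepsilon')\le\mathbb E\big[m_1^2(1+w_2)^2\big]\le q(1-\varepsilon)(1+3q).\qquad\blacksquare$$

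## Appendix B: Proof of Theorem 1

Alice and Bob draw signs $A$ and $B$ with means $f(X)$ and $g(Y)$. By conditional independence,

$$\mathbb E[A|Z]=\mathbb E[B|Z]=\mathbb E[\theta|Z],\qquad\mathbb E[AB|Z]=\mathbb E[\theta^2|Z].$$

So $(A,B,Z)$ is balanced, with correlation $q$ and hidden fraction $\varepsilon_0=\mathbb E\operatorname{Var}(\theta|Z)/q$. We may assume $\varepsilon_0>0$.

### A. A Run of Parity Steps

A parity step doubles $y=\operatorname{artanh}q$. Moreover,

$$\frac{(1-q)^2}{1+q}=e^{-2y}(1-q)\ge e^{-2y}(1-y),\qquad 1+3q\le e^{3y}.$$

Consider a run that ends at $y=x\le1$. Its steps start from $y=x/2,x/4,\dots$, listed in reverse order. Since $\prod_{i\ge2}(1-x/2^i)\ge1-x/2$, (2) gives

$$\varepsilon_{\rm out}\ge e^{-2x}(1-x/2)^2\,\varepsilon_{\rm in},\qquad 1-\varepsilon_{\rm out}\le e^{3x}(1-\varepsilon_{\rm in}). \tag{9}$$

### B. Initialization

Suppose that $q<q_0$, and let $j$ be the number of parity steps needed to reach $q_0$. The run ends at

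$$x=2^j\operatorname{artanh}q<2\operatorname{artanh}q_0<0.52 .$$

Its yield is at least $4^{-j}\ge q^2$. By (9), the hidden fraction is then at least $\varepsilon_0/6$. Both conclusions hold trivially if $q\ge q_0$.

### C. Amplification

The ten parity steps of a cycle end at

$$x=2^{10}\operatorname{artanh}(q_0^6)\in(0.262,\,0.263).$$

Since $\tanh x\ge x-x^3/3>q_0$, the noise step can return the correlation to $q_0$. The yield of the cycle is at least $1/\Lambda$, where $\Lambda=6\cdot4^{10}$. By Lemma 2(a) and (9), one cycle gives

$$\varepsilon'\ge\phi(\varepsilon):=0.445\big(1-(1-\varepsilon)^6\big),\qquad 1-\varepsilon'\le2.21\,(1-\varepsilon)^6 . \tag{10}$$

The function $\phi$ is increasing and concave, with $\phi(0)=0$. Evaluating it at $0.001$ and $0.2$ shows that

$$\phi(\varepsilon)\ge2.663\,\varepsilon\ \text{ on }[0,0.001],\qquad \phi(\varepsilon)\ge1.64\,\varepsilon\ \text{ on }[0,0.2].$$

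The hidden fraction now grows in three stages.

1. It reaches $0.001$ after $J\le1+\log(6/\varepsilon_0)/\log2.663$ cycles.
2. It reaches $0.2$ within eleven more, because $1.64^{11}>200$.
3. By the second bound in (10), two further cycles reduce $1-\varepsilon$ to at most $0.58$ and then to less than $0.09$.

We have $\log\Lambda<15.66<16\log2.663$. Hence $\Lambda^J\le\Lambda(6/\varepsilon_0)^{16}$, and the yield of this phase is at least $\Lambda^{-14}(\varepsilon_0/6)^{16}$.

### D. Key Generation

We use the standard inequalities

$$(1-s^2)\log2\le H_2\big(\tfrac{1+s}2\big)\le\log2-\tfrac{s^2}2 .$$

They give $H(A|V)\ge(1-0.09q_0)\log2$ and $H(A|B)\le\log2-q_0^2/2$. Thus $I(A;B)-I(A;V)>0.01$. Multiplying by the yields and applying Lemma 1(b),

$$C\ge0.01\,\Lambda^{-14}q^2(\varepsilon_0/6)^{16}.\qquad\blacksquare$$

## Appendix C: Proofs of Theorem 2 and Corollary 1

Public randomness may be appended to each of $S,X,Y,Z$ without affecting conditional independence. We may therefore let $f$ and $g$ depend on it.

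### A. Proof of Theorem 2

Assume that $h=h_A$. Bob adds noise and rescales, so that his gain is also $h$. In each slot, let $(\Omega,\Phi)$ be public and uniform on $[0,1]\times[0,2\pi)$, and put

$$f(x)=g(x)=e^{(\Omega^2-1)/2}\cos(\Omega x+\Phi).$$

Then $\theta=e^{-1/2}\cos(\Omega\sqrt hS+\Phi)$ and $q=1/(2e)$.

Let $S'$ be a conditionally independent copy of $S$ given $Z$. Put $\Delta=\sqrt h(S-S')$ and $\tau=\mathbb E\min\{1,\Delta^2\}$. Averaging over $\Phi$ and then over $\Omega$ gives

$$\varepsilon_0=1-\mathbb E\cos(\Omega\Delta)=\mathbb E\Big[1-\frac{\sin\Delta}{\Delta}\Big]\ge\frac\tau7 . \tag{11}$$

It remains to bound $U$ in terms of $\tau$. Let $D=\mathbf 1\{|\Delta|>1\}$ and $p=\Pr(D=1)\le\tau$. Writing $\mathsf h$ for differential entropy,

$$U\le I(X;S|Z)=\mathsf h(X|Z,S')-\mathsf h(N_A)\le H_2(p)+\mathsf h(X|S',D)-\mathsf h(N_A).$$

Given $D=0$, the second moment of $X-\sqrt hS'$ is at most $1+\tau/(1-p)$. Given $D=1$, the second moment of $X$ is at most $1+h/p$. The Gaussian entropy bound gives

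$$U\le H_2(p)+\frac\tau2+\frac p2\log\Big(1+\frac hp\Big)\le(3+\sqrt h)\sqrt\tau ,$$

where we used $H_2(p)\le2\sqrt p$ and $\log(1+s)\le\sqrt s$. Combining this with (11) and Theorem 1 proves the lower bound. The upper bound is Lemma 1(a). $\blacksquare$

### B. Proof of Corollary 1

Let $f=g$ be a public, uniformly random sign function on the output alphabet. Put $p_x=\Pr(X=x|S)$, $\bar p_x=\mathbb E[p_x|Z]$ and $v_x=\operatorname{Var}(p_x|Z)$. Then

$$\Gamma:=\mathbb E\operatorname{Var}(\theta|Z,f)=\sum_x\mathbb Ev_x .$$

Jensen's inequality with weight $p_x/\bar p_x$, followed by the Cauchy–Schwarz inequality, gives

$$U\le I(X;S|Z)\le\sum_x\mathbb E\Big[\bar p_x\log\Big(1+\frac{v_x}{\bar p_x^2}\Big)\Big]\le\sum_x\mathbb E\sqrt{v_x}\le\sqrt{M\Gamma}.$$

Since $q\le1$, Theorem 1 gives $C\ge c_1\Gamma^{16}\ge c_1(U^2/M)^{16}$. $\blacksquare$

## Appendix D: Proof of Lemma 3

Put $s=(1-u^2)/(1+u^2)<1$. The output error probability is $D_k=s^k/(1+s^k)$, and $H(A|B)=H_2(D_k)$. Let $E_k(\delta)$ denote $H(A|V)$.

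First let $\delta=0$. Given $V$, the bits $A$ and $B$ are independent, each with mean $\tanh\ell$, where

$$\ell=\operatorname{artanh}(u)\sum_{i=1}^kX_1X_iS_i .$$

Hence $H_2(D_k)-E_k(0)=I(A;V|B)>0$ for every $k$.

For each value of $V$, the entropy of $A$ is at most $(1+2|\ell|)e^{-2|\ell|}$, while $\Pr(A\ne B|V)\ge e^{-2|\ell|}/2$. Given $A\ne B$, all $k$ positions disagree, so the signs $X_iS_i$ are independent and uniform. It follows that

$$E_k(0)\le2D_k\big(1+2\sqrt k\operatorname{artanh}u\big).$$

As $H_2(D_k)\ge kD_k\log(1/s)$, the ratio $E_k(0)/H_2(D_k)$ tends to zero. Its supremum $\xi$ over $k$ is therefore less than one.

Now let $\delta>0$, and put $b=(1+u)^2/(1-u)^2$. Each probability of $(X,Y,Z)$ is at most $1+b\delta$ times its value at $\delta=0$, and the acceptance probability is unchanged. The function $(y+z)H_2(y/(y+z))$ is increasing in each argument and homogeneous of degree one. Thus

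$$E_k(\delta)\le(1+b\delta)^k\,\xi\,H_2(D_k).$$

A positive rate therefore requires $k\ge\log(1/\xi)/(b\delta)$. For such $k$ and small $\delta$, the right side is at most $s^{k/2}$, which proves the lemma. $\blacksquare$

## Appendix E: Proof of Theorem 3

We first show that a Gaussian source can emulate any input of higher power.

**Lemma E.1.** Let $X\sim\mathcal N(0,P)$, and let $(Y,Z)$ be given by (6). Let $X^*$ have finite second moment $P^*\ge P$, and let $(Y^*,Z^*)$ be the corresponding outputs. Then the capacities of the two sources satisfy $C\ge(P/P^*)\,C^*$.

*Proof:* Fix $\delta\in(0,1)$ and put $k=\lfloor(1-\delta)nP/P^*\rfloor$. Alice holds a vector $\mathbf X$ of $n$ samples. She draws a vector $\mathbf X^*$ of $k$ independent copies of $X^*$ and forms

$$\mathbf V=(\mathbf X^*,\Pi,0,\dots,0)\in\mathbb R^n,\qquad\Pi=\sqrt{(\|\mathbf X\|^2-\|\mathbf X^*\|^2)^+}.$$

With probability tending to one, $\|\mathbf V\|=\|\mathbf X\|$. Otherwise she rescales $\mathbf V$ to this norm. She then announces an orthogonal matrix $O$, drawn uniformly subject to $O\mathbf X=\mathbf V$.

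The direction of $\mathbf X$ is uniform and independent of $(\|\mathbf X\|,\mathbf X^*)$. So $O$ is Haar distributed and independent of this pair. Bob and Eve hold

$$O\mathbf Y=\alpha\mathbf V+O\mathbf N_1,\qquad O\mathbf Z=\beta\mathbf V+O\mathbf N_2 .$$

The rotated noises have their original joint law, independently of $(O,\|\mathbf X\|,\mathbf X^*)$.

The parties run a protocol for the starred source on the first $k$ coordinates. If the rescaling is ignored, Eve's only useful extra observation is coordinate $k+1$. It carries at most $\frac12\log(1+\beta^2nP)=o(n)$ nats. Since rescaling occurs with vanishing probability, it changes the error probability by $o(1)$ and the equivocation by $o(n)$. Letting $\delta\to0$ finishes the proof. $\blacksquare$

The source of Section V has the form (6). Its input is $\hat S=\mathbb E[S|X]$, which is equivalent to $X$. With $v=1/(1+h_A)$, and after scaling $Y$ and $Z$,

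$$P=1-v,\qquad\alpha^2=\frac{h_B}{1+vh_B},\qquad\beta^2=\frac{h_E}{1+vh_E},\qquad\rho=v\alpha\beta. \tag{12}$$

Write $C(h_A,h_B,h_E)$ for the capacity. It is symmetric and nondecreasing in its first two arguments, and nonincreasing in the third.

If $h_B\ge2h_E$, then (4), (5) and concavity of the logarithm give $C\ge L\ge U/2$. So assume $h_A\le h_B<2h_E$, and put

$$w=1+\frac{h_B}2,\qquad a=\frac{h_A}{2w}\le1,\qquad b=\frac{h_B}{2w}\le1,\qquad z=\frac{h_E}w .$$

*Step 1: Lowering the legitimate SNRs.* Bob draws $N'\sim\mathcal N(0,1)$ and forms $(Y\pm N')/\sqrt2$. These are conditionally independent observations of $S$, each with gain $h_B/2$. He publishes one of them. The residual state has variance $1/w$, so

$$C\ge C(2a,b,z)\ge C(a,b,z).$$

*Step 2: Raising them to one.* For the source with gains $(a,b,z)$, the variances of $\hat S$ and $S-\hat S$ are $a/(1+a)$ and $1/(1+a)$. Apply Lemma E.1 with $X^*\sim\mathcal N(0,1/(1+a))$. The new state $X^*+S-\hat S$ has variance $\tau=2/(1+a)\in[1,2]$, and the new gains are $(1,\tau b,\tau z)$. Hence $C(a,b,z)\ge a\,C(1,b,2z)$. The same argument on Bob's side gives

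$$C\ge ab\,C(1,1,4z).$$

*Step 3: Amplification.* For gains $(1,1,4z)$, take $f(x)=g(x)=\cos(x+\Phi)$ with a public uniform phase $\Phi$. Then $q=1/(2e)$ and

$$\varepsilon_0=1-e^{-1/(1+4z)}\ge\frac1{8(1+z)} .$$

By Theorem 1, $C\ge c\,ab\,(1+z)^{-16}$ for an absolute constant $c>0$.

Finally, $w+h_E\le2(1+h_E)$ and $w+h_E\le1+h_A+h_B+h_E$. So (4) gives

$$U\le\frac{h_Ah_B}{(w+h_E)^2}=\frac{4ab}{(1+z)^2}.$$

Also, since $4w\ge1+h_A+h_B$,

$$\frac1{1+z}\ge\frac14\cdot\frac{1+h_A+h_B}{1+h_A+h_B+h_E}.$$

The last three bounds prove the theorem. $\blacksquare$

## Appendix F: Proofs of Theorems 4 and 5 and Corollary 2

Consider (6) with $0<\rho<1$ and $\beta>\rho\alpha$. These conditions always hold for (12). Define

$$G(z)=\frac{(\alpha-\rho z)^2}{1-\rho^2},\qquad\zeta=\min\Big\{\beta,\frac{2\rho\alpha}{1+\rho^2}\Big\},\qquad\mu_0=\zeta^2+G(\zeta).$$

Then $\rho\alpha<\zeta<\alpha/\rho$, and

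$$\mu_0=\alpha^2+\frac{(\zeta-\rho\alpha)^2}{1-\rho^2}>\alpha^2 .$$

**Lemma F.1.** Let $0<\kappa<\mu_0-\beta^2$. There are inputs $X^*\in\{0,t\}$ of power $P^*$, and bits $W$ generated from $Y^*$, such that as $t\to\infty$,

$$I(W;X^*)-I(W;Z^*)\ge(\kappa-o(1))P^*/2, \tag{13}$$

$$I(X^*;Y^*)-I(X^*;Z^*)\le(\alpha^2-\beta^2+o(1))P^*/2. \tag{14}$$

*Proof:* Note that $\kappa<G(\zeta)<G(\rho\alpha)<\alpha^2$. Choose $\mu\in(\beta^2+\kappa,\mu_0)$, and put

$$p=e^{-\mu t^2/2},\qquad\nu=e^{-\kappa t^2/2}.$$

Let $\Pr(X^*=t)=p$, so that $P^*=pt^2$. Bob sets $W=1$ on the event $\mathcal D=\{Y^*>\alpha t-\sqrt t\}$. Outside $\mathcal D$, he sets $W=1$ with probability $\nu$.

Let $\varphi$ and $Q$ be the standard Gaussian density and tail function. Let $d(\cdot\|\cdot)$ be the binary divergence.

*1) Information about $X^*$.* We have $\Pr(W=1|X^*=t)\to1$. For large $t$,

$$\Pr(W=1)\le\nu+p+Q(\alpha t-\sqrt t)\le3\nu .$$

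Keep only the term $X^*=t$ in the mutual information, and use $d(y\|z)\ge y\log(1/z)-\log2$. This gives $I(W;X^*)\ge(\kappa-o(1))P^*/2$.

The same argument applies to the indicator of $\{Z^*>\beta t-\sqrt t\}$. Since $\mu>\beta^2$, it gives $I(X^*;Z^*)\ge(\beta^2-o(1))P^*/2$. Together with $I(X^*;Y^*)\le\alpha^2P^*/2$, this proves (14).

*2) Eve's information about $W$.* It remains to show that $I(W;Z^*)=o(pt^2)$. Let $r=\Pr(\mathcal D|Z^*)$. The chi-square bound and convexity of divergence give

$$I(W;Z^*)\le\mathbb E\,d\big(\nu+(1-\nu)r\,\|\,\nu\big)\le\mathbb E\min\Big\{\frac{r^2}\nu,\ r\log\frac1\nu\Big\}.$$

Let $\mathcal D_1$ be the intersection of $\mathcal D$ with

$$\{X^*=0,\ Z^*\le\zeta t\}\cup\{X^*=t,\ Z^*\le\beta t+\sqrt t\},$$

and let $\mathcal D_2=\mathcal D\setminus\mathcal D_1$. Put $r_i=\Pr(\mathcal D_i|Z^*)$. Since $r\le2\max\{r_1,r_2\}$,

$$I(W;Z^*)\le\frac4\nu\,\mathbb Er_1^2+\kappa t^2\Pr(\mathcal D_2). \tag{15}$$

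Because $\alpha>\rho\zeta$ and $\zeta>\rho\alpha$, the Chernoff bound gives

$$\Pr(N_1>\alpha t-\sqrt t,\ N_2>\zeta t)\le e^{-(\mu_0-o(1))t^2/2}=o(p).$$

Hence $\Pr(\mathcal D_2)\le o(p)+pQ(\sqrt t)=o(p)$.

For large $t$, the density of $Z^*$ is at least $\varphi/2$. Therefore $\mathbb Er_1^2\le4(I_0+I_1)$, where

$$I_0=\int_{-\infty}^{\zeta t}\varphi(z)\,Q\Big(\frac{\alpha t-\sqrt t-\rho z}{\sqrt{1-\rho^2}}\Big)^2dz,\qquad I_1=p^2\int_{-\infty}^{\beta t+\sqrt t}\frac{\varphi(z-\beta t)^2}{\varphi(z)}\,dz .$$

Bounding the likelihood ratio by its value at the upper limit gives

$$I_1\le p^2e^{(\beta^2+o(1))t^2/2}=o(p\nu).$$

The quadratic $z^2+2G(z)$ decreases up to the point $2\rho\alpha/(1+\rho^2)\ge\zeta$. Using $Q(y)\le e^{-y^2/2}$ for $y\ge0$, we obtain

$$I_0\le e^{-(\mu_0+G(\zeta)-o(1))t^2/2}=o(p\nu).$$

Substitution in (15) proves (13). $\blacksquare$

### A. Proof of Theorem 4

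At $h_A=0$, the parameters (12) are

$$\alpha^2=\frac{h_B}{1+h_B},\qquad\beta^2=\frac{h_E}{1+h_E},\qquad\rho=\alpha\beta .$$

The condition $\zeta=\beta$ becomes $1+\alpha^2\beta^2\le2\alpha^2$, which is $h_B\ge1+h_E$. In that case

$$\mu_0-\beta^2=G(\beta)=\frac{h_B}{(1+h_E)(1+h_B+h_E)} .$$

Fix $0<\kappa'<G(\beta)$. Lemma F.1 supplies an input and a rule for $W$ with $I(W;X^*)-I(W;Z^*)>\kappa'P^*/2$.

The left side equals $H(W|Z^*)-H(W|X^*)$. It is continuous in $(\alpha,\beta,\rho)$, because $W$ is binary and the joint law is continuous in total variation. So the inequality persists for small $h_A>0$. Lemmas 1(b) and E.1 then give

$$C\ge\frac{\kappa'h_A}{2(1+h_A)} .$$

Letting $\kappa'\uparrow G(\beta)$ and comparing with (4) proves the theorem. $\blacksquare$

### B. Proof of Corollary 2

Here $\zeta=\beta$. By (13) and Lemma 1(b), every key rate per unit energy below $G(\beta)/2$ is achievable.

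Conversely, for any protocol with adaptive inputs, the key length is asymptotically at most $\sum_iI(X_i;Y_i|Z_i)$ [5]. The noise in $Y_i-\rho Z_i$ is independent of the noise in $Z_i$. Hence

$$I(X_i;Y_i|Z_i)\le I(X_i;Y_i-\rho Z_i)\le G(\beta)\,\mathbb EX_i^2/2 .\qquad\blacksquare$$

### C. Proof of Theorem 5

If $L\le0$, the claim follows from Theorem 3. Otherwise $\alpha>\beta$ in (12). Choose $\kappa\in(\alpha^2-\beta^2,\mu_0-\beta^2)$. For a large fixed $t$, Lemma F.1 gives

$$\Delta:=I(W;X^*)-I(W;Z^*)-I(X^*;Y^*)+I(X^*;Z^*)>0 .$$

Add to $X^*$ an independent variable uniform on a short interval around zero. All four terms are continuous as the interval shrinks, so we can keep $\Delta>0$. Now $X^*$ has a bounded density with compact support. The Gaussian law of $\hat S$ is therefore a mixture in which the law of $X^*$ has some weight $\lambda>0$.

Alice samples the mixture component from its posterior given $\hat S$. She sets $T=*$ for the component $X^*$, and otherwise lets $T$ be a finite quantization of $\hat S$. Bob generates $W$ as above when $T=*$, and takes $W$ constant otherwise. Since

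$$I(T;Y)-I(T;Z)=L-I(X;Y|T)+I(X;Z|T),$$

Lemma 1(b) gives

$$C\ge L+\lambda\Delta-\frac{\alpha^2}2\,\mathbb E\big[\operatorname{Var}(\hat S|T)\,\mathbf 1\{T\ne*\}\big].$$

The last term tends to zero as the quantizer is refined, so $C>L$. $\blacksquare$
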